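\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title[A short proof of global well-posedness for the $L^2$-critical NLS]
{A short proof of global well-posedness for the $L^2$-critical nonlinear
Schr\"odinger equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the defocusing $L^2$-critical Schr\"odinger
equation on $\R^n$, $n\ge3$, is globally well-posed in $H^s$ for
$\max\{\frac12,\frac{n-2}{n}\}<s<1$. This contains the theorem of De Silva,
Pavlovi\'c, Staffilani and Tzirakis. We control the energy of Gaussian averages
of the solution by comparing the solution with its own translates, and conclude
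with the interaction Morawetz estimate.
\end{abstract}
\maketitle

\section{Introduction}

We consider the initial value problem
\begin{equation}\label{nls}
iu_t+\Delta u=|u|^{\frac4n}u,\qquad u(0)=u_0\in H^s(\R^n),\qquad n\ge3.
\end{equation}
A \emph{solution} on a compact interval $J$ will mean a function in
$C(J;L^2)\cap L^{2+4/n}(J\times\R^n)$ that satisfies the equation in Duhamel
form. The problem is globally well-posed in $H^s$ if, for every $T>0$, each
datum has a unique solution on $[0,T]$ and the solution map is continuous from
$H^s$ to $C([0,T];H^s)$. For $s=1$ global existence is classical (see
\cite{caz}), because the $L^2$ norm and the energy
\[
E(u)=\frac12\int|\nabla u|^2\,dx+\frac{n}{2n+4}\int|u|^{2+\frac4n}\,dx
\]
are conserved. For $0<s<1$ there is still a local theory \cite{cw}, but the
energy may be infinite.

De Silva, Pavlovi\'c, Staffilani and Tzirakis \cite{dpst} proved global
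well-posedness for $s_n<s<1$, where
\[
s_3=\frac{\sqrt7-1}{3},\qquad
s_n=\frac{-(n-2)+\sqrt{(n-2)^2+8(n-2)}}{4}\quad(n\ge4).
\]
Following Fang and Grillakis \cite{fg}, they combined the $I$-method of
\cite{ckstt1} with the interaction Morawetz estimate. Since the nonlinearity is
not a polynomial, their proof needs two fractional chain rules, a commutator
estimate of Visan and Zhang \cite{vz}, and a local theory for the smoothed
solution $Iu$. Dodson \cite{d1} refined the frequency analysis and reached
$s>\frac25$ for $n=3$ and $s>\frac{n-2}{n}$ for $n\ge4$. He then proved global
well-posedness and scattering in $L^2$ \cite{d2}, by concentration compactness,
long-time Strichartz estimates and a frequency-localized Morawetz estimate. For
the cubic equation on $\R^2$, Wang \cite{wang} has recently given a proof of
the $L^2$ theorem based on a modified energy and bilinear estimates.

Our purpose is to give a much simpler proof of the theorem of \cite{dpst}. It
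yields the following statement. In view of \cite{d1,d2}, what is new is the
proof and not the range of $s$.

\begin{thm}\label{main}
Let $n\ge3$ and $\max\{\frac12,\frac{n-2}{n}\}<s<1$. Then \eqref{nls} is
globally well-posed in $H^s(\R^n)$. Moreover, there is $\alpha=\alpha(n,s)$
such that $\|u_0\|_{H^s}\le M$ implies
\[
\sup_{0\le t\le T}\|u(t)\|_{H^s}\le C(n,s,M)(1+T)^{\alpha}
\qquad\text{for all }T>0.
\]
\end{thm}

This covers the whole range of \cite{dpst}. Indeed $s_3>\frac12$. For $n\ge4$
the number $s_n$ is the positive root of $2s^2=(n-2)(1-s)$, so $s_n<s<1$ gives
$(n-2)(1-s)<2s^2<2s$, and hence $s>\frac{n-2}{n}\ge\frac12$.

The proof consists of two inequalities. Cut $[0,T]$ into $L$ intervals on which
the $L^{2+4/n}_{t,x}$ norm of $u$ is a small constant, and put
$K=1+\sup_{[0,T]}\|u(t)\|_{H^s}$ and $\theta=\min\{1,\frac4n\}$. The energy and
the Morawetz estimate will give, respectively,
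\begin{equation}\label{two}
K\lesssim L^{\frac{1-s}{\theta}}
\qquad\text{and}\qquad
L\lesssim1+\bigl(TK^{\frac2s}\bigr)^{\frac{n-2}{n}}.
\end{equation}
In the range of Theorem \ref{main}, these bound both $K$ and $L$.

The main simplification is in the first inequality. Let $A_ru$ be the Gaussian
average of $u$ at scale $r$. Taylor's formula bounds the change of $E(A_ru)$ by
the $L^{2+4/n}_{t,x}$ norms of the differences $u(t,x+h)-u(t,x)$. Each of these
is a difference of two solutions of \eqref{nls}, and so it is controlled by the
same estimate that proves uniqueness. Thus we never estimate a derivative of
$|u|^{4/n}u$, and we need no local theory for a smoothed equation. The proof
uses no Littlewood--Paley theory, multiplier theorem, fractional chain rule, or
endpoint or bilinear Strichartz estimate, and it treats all $n\ge3$ at once. We
quote only Strichartz's original inequality, the Gagliardo--Nirenberg
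inequality, and the global $H^1$ theory with its Morawetz estimate.

Several ideas come from earlier work. The scheme of adding up energy increments
over intervals counted by the Morawetz estimate is that of
\cite{ckstt2,fg,dpst}. Finite differences have long been used in the local
theory, for instance in \cite{cw}. Bounding the energy flux of a mollified
solution by its increments is the method of Constantin, E and Titi \cite{cet}
for the Euler equations; it was extended to non-quadratic nonlinearities by
Taylor expansion in \cite{fgsw}. The two closest works are recent. Ma, Miao,
Song and Zheng \cite{mmsz} treat powers strictly between the $L^2$-critical and
$H^1$-critical ones. They take $I$ to be a convex combination of heat operators
and use the same Taylor cancellation as in \eqref{comm} below, but they keep
the framework of Strichartz norms of $\nabla Iu$ and estimate the gradient of
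the commutator. Gavrus \cite{gav} builds a modified energy out of the energies
of heat regularizations at all small scales, as we do in Section 4, for the
cubic equation on the hyperbolic plane; he had introduced this device for the
Yang--Mills equation.

Section 2 fixes notation and recalls the results that we quote. Section 3
estimates the change of $E(A_ru)$ on one interval. The first inequality in
\eqref{two} is proved in Section 4. The second one, and Theorem \ref{main}, are
proved in Section 5.

\section{Preliminaries}

Throughout, $0<s<1$, $\|u_0\|_{H^s}\le M$, and
\[
p=\frac4n,\qquad q=2+p,\qquad q'=\frac{q}{1+p},\qquad
\theta=\min\{1,p\},\qquad F(z)=|z|^pz.
\]
The constants in $\lesssim$ and $\sim$ depend only on $n$, $s$ and $M$. In
particular they do not depend on the time interval or on any $H^1$ norm.

\subsection{Norms and the Strichartz estimate}
We write $\|\cdot\|_b$ for the norm of $L^b(\R^n)$ and $\|\cdot\|_{L^b(J)}$ for
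that of $L^b(J\times\R^n)$. The Fourier transform is
$\hat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$, and
\[
\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_2,\qquad
\|f\|_{H^s}^2=\|f\|_2^2+\|f\|_{\dot H^s}^2,\qquad
\delta_hf=f(\cdot+h)-f.
\]
If $iw_t+\Delta w=G$ on $J=[a,b]$, then Strichartz's inequality
\cite{str,caz} states that
\begin{equation}\label{str}
\sup_{t\in J}\|w(t)\|_2+\|w\|_{L^q(J)}
\le C(n)\bigl(\|w(a)\|_2+\|G\|_{L^{q'}(J)}\bigr).
\end{equation}

\subsection{The nonlinearity}
The real derivative $F'$ is homogeneous of degree $p$ and smooth away from the
origin. Hence $|F'(z)|\lesssim|z|^p$ and
$|F'(z)-F'(w)|\lesssim|z-w|^\theta(|z|+|w|)^{p-\theta}$. Integrating along
segments, we get for $z,w\in\C$
\begin{align}
|F(z)-F(w)|&\lesssim(|z|^p+|w|^p)|z-w|,\label{lip}\\
|F(z+w)-F(z)-F'(z)w|&\lesssim|z|^{p-\theta}|w|^{1+\theta}+|w|^{1+p}.
\label{taylor}
\end{align}
We also use two cases of the Gagliardo--Nirenberg inequality \cite{nir}, both
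for functions that lie in every $H^k$:
\begin{align}
\|f\|_q^q&\lesssim\|f\|_2^p\,\|\nabla f\|_2^2,\label{gn1}\\
\|F(f)\|_q=\|f\|_{q(1+p)}^{1+p}&\lesssim\|f\|_2^p\,\|\nabla^2f\|_q.\label{gn2}
\end{align}
The scaling condition for \eqref{gn2} is
$\frac1q=\frac p2+(\frac1q-\frac2n)$, which holds since $p=\frac4n$.

\subsection{Gaussian averages}
Let $d\gamma(y)=(2\pi)^{-n/2}e^{-|y|^2/2}\,dy$. For $r>0$ we define the average
and the oscillation of $f$ at scale $r$ by
\[
A_rf(x)=\int f(x+ry)\,d\gamma(y),\qquad
D_rf(x)=\Bigl(\int|\delta_{ry}f(x)|^q\,d\gamma(y)\Bigr)^{\frac1q}.
\]
The operator $A_r$ has symbol $e^{-r^2|\xi|^2/2}$, and
$\|D_rf\|_q\le2\|f\|_q$.

\begin{lem}\label{pointwise}
For $f\in L^q(\R^n)$ and $r>0$ we have, almost everywhere,
\begin{align}
|A_rf-f|&\le D_rf,\label{approx}\\
|\nabla^2A_rf|&\lesssim r^{-2}D_rf,\label{hess}\\
|A_rF(f)-F(A_rf)|&\lesssim|f|^{p-\theta}(D_rf)^{1+\theta}+(D_rf)^{1+p}.
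\label{comm}
\end{align}
\end{lem}

\begin{proof}
Fix $x$, and put $z=f(x)$, $w(y)=\delta_{ry}f(x)$ and
$w_0=\int w\,d\gamma=A_rf(x)-z$. H\"older's inequality gives \eqref{approx}.
Differentiating the Gaussian kernel, and using that $y\otimes y-\mathrm{Id}$
has mean zero with respect to $\gamma$, we find
\[
\nabla^2A_rf(x)=r^{-2}\int(y\otimes y-\mathrm{Id})\,w(y)\,d\gamma(y).
\]
So \eqref{hess} also follows from H\"older's inequality. Finally, since $F'(z)$
is real-linear, the value of $A_rF(f)-F(A_rf)$ at $x$ is
\[
\int\bigl[F(z+w)-F(z)-F'(z)w\bigr]d\gamma
-\bigl[F(z+w_0)-F(z)-F'(z)w_0\bigr].
\]
We apply \eqref{taylor} to both brackets. As $1+\theta\le1+p<q$, H\"older's
inequality and \eqref{approx} give \eqref{comm}.
\end{proof}

\subsection{The interaction Morawetz estimate}

\begin{prop}\label{h1}
If $u_0\in H^1(\R^n)$, then for every $T>0$ the problem \eqref{nls} has a
solution $u\in C([0,T];H^1)$. It satisfies $\|u(t)\|_2=\|u_0\|_2$ and
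\begin{equation}\label{mor}
\int_0^T\bigl\||\nabla|^{\frac{3-n}{2}}\bigl(|u(t)|^2\bigr)\bigr\|_2^2\,dt
\le C(n)\,\|u_0\|_2^2\sup_{0\le t\le T}\|u(t)\|_{\dot H^{1/2}}^2.
\end{equation}
\end{prop}

For existence and conservation of mass see \cite{caz}. The estimate
\eqref{mor} is due to \cite{ckstt2} for $n=3$. For $n\ge4$ its left-hand side
is a constant multiple of
$\iiint|u(t,x)|^2|u(t,y)|^2|x-y|^{-3}\,dx\,dy\,dt$; see \cite{tvz}. The form
stated here is that of \cite[Section 2.1]{pv}. A complete justification for
$H^1$ solutions on an arbitrary time interval is given in
\cite[Proposition 2.1(1) and Appendix 1]{gv}.

\section{The main estimates}

We begin with the standard estimate for the difference of two solutions.

\begin{lem}\label{stab}
Let $u,\tilde u$ be solutions on $J=[a,b]$ whose $L^q(J)$ norms are at most
$B$. Then
\begin{equation}\label{stabeq}
\sup_{t\in J}\|u(t)-\tilde u(t)\|_2+\|u-\tilde u\|_{L^q(J)}
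\le C(n,B)\,\|u(a)-\tilde u(a)\|_2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lip} and H\"older's inequality,
\begin{equation}\label{Fdiff}
\|F(u)-F(\tilde u)\|_{L^{q'}(J)}\le C(n)B^p\|u-\tilde u\|_{L^q(J)}.
\end{equation}
Apply \eqref{str} to $u-\tilde u$. There is $\eta=\eta(n)\in(0,1]$ such that,
when $B\le\eta$, the term \eqref{Fdiff} can be absorbed into the left-hand
side. For general $B$, split $J$ into at most $1+2(B/\eta)^q$ intervals on
which both norms are at most $\eta$, and iterate.
\end{proof}

We fix this $\eta$ from now on. For $f\in L^2$ let
\[
\omega_r(f)=\bigl\|\min\{1,r|\xi|\}\,\hat f\bigr\|_2.
\]

\begin{prop}\label{flux}
Let $u$ be as in Proposition \ref{h1}, and let $J=[a,b]\subset[0,T]$ satisfy
$\|u\|_{L^q(J)}\le\eta$. Then for all $r>0$ and $t\in J$,
\begin{align}
\|D_ru\|_{L^q(J)}&\lesssim\omega_r(u(a)),\label{osc}\\
|E(A_ru(t))-E(A_ru(a))|&\lesssim r^{-2}\,\omega_r(u(a))^{2+\theta}.
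\label{fluxeq}
\end{align}
\end{prop}

\begin{proof}
The translate $u(t,x+ry)$ is a solution with the same $L^q(J)$ norm as $u$.
Since $|e^{iry\cdot\xi}-1|\le(2+|y|)\min\{1,r|\xi|\}$, Lemma \ref{stab} and
Plancherel's theorem give
\[
\|\delta_{ry}u\|_{L^q(J)}\lesssim\|\delta_{ry}u(a)\|_2
\le(2+|y|)\,\omega_r(u(a)).
\]
Raising this to the power $q$ and integrating against $d\gamma(y)$ proves
\eqref{osc}.

Next let $v=A_ru$. We have $F(u)\in C(J;L^{q'})$ because $H^1\subset L^q$, and
$A_r$ maps $L^2$ and $L^{q'}$ into every $H^k$. Hence $v\in C^1(J;H^k)$ for all
$k$, and
\[
iv_t=G+R,\qquad G=-\Delta v+F(v),\qquad R=A_rF(u)-F(A_ru).
\]
Therefore
\begin{equation}\label{identity}
\frac{d}{dt}E(v)=\operatorname{Re}\int\overline G\,v_t\,dx
=\operatorname{Im}\int\overline G\,R\,dx.
\end{equation}
Since $\|v(t)\|_2\le M$, the inequalities \eqref{gn2} and \eqref{hess} give
\[
\|G\|_{L^q(J)}\lesssim\|\nabla^2v\|_{L^q(J)}\lesssim r^{-2}\|D_ru\|_{L^q(J)}.
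\]
By \eqref{comm}, H\"older's inequality and
$\|D_ru\|_{L^q(J)}\le2\|u\|_{L^q(J)}$,
\[
\|R\|_{L^{q'}(J)}\lesssim\|u\|_{L^q(J)}^{p-\theta}\|D_ru\|_{L^q(J)}^{1+\theta}
\le\|D_ru\|_{L^q(J)}^{1+\theta}.
\]
Integrating \eqref{identity} over $[a,t]$ and using these two bounds and
\eqref{osc}, we obtain \eqref{fluxeq}.
\end{proof}

\section{Almost conservation of an averaged energy}

Let $u_0\in H^1$ with $\|u_0\|_{H^s}\le M$, let $T>0$, and let $u$ be the
solution in Proposition \ref{h1}. Divide $[0,T]$ into consecutive intervals
$J_k=[t_{k-1},t_k]$, $1\le k\le L$, such that
\[
\|u\|_{L^q(J_k)}=\eta\quad\text{for }k<L,\qquad\|u\|_{L^q(J_L)}\le\eta,
\]
and set $K=1+\sup_{[0,T]}\|u(t)\|_{H^s}$. Both $K$ and $L$ are finite and at
least $1$.

\begin{prop}\label{energy}
For $0<s<1$ we have $K\lesssim L^{(1-s)/\theta}$.
\end{prop}

\begin{proof}
For a length $\ell\in(0,1]$ to be chosen, define
\[
\EE(f)=\int_0^\ell E(A_rf)\,r^{1-2s}\,dr.
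\]
Let $f\in H^s$ with $\|f\|_2\le M$. Then
$E(A_rf)\sim\|\nabla A_rf\|_2^2$ by \eqref{gn1}. Also
\[
\int_0^\ell|\xi|^2e^{-r^2|\xi|^2}r^{1-2s}\,dr
=|\xi|^{2s}\int_0^{\ell|\xi|}e^{-\rho^2}\rho^{1-2s}\,d\rho
\sim|\xi|^{2s}\min\{1,\ell|\xi|\}^{2-2s}.
\]
Thus, uniformly in $\ell$,
\[
\EE(f)\sim\int m(\xi)|\hat f(\xi)|^2\,d\xi,\qquad
m(\xi)=\min\bigl\{|\xi|^{2s},(\ell^{1-s}|\xi|)^2\bigr\}.
\]
In particular $\EE(u_0)\le E_0$ for a constant $E_0=E_0(n,s,M)$. Checking each
of the two entries in the minimum, we see that
\[
\min\{1,r|\xi|\}^2\le r^{2s}m(\xi)\quad(0<r\le\ell),\qquad
(\ell^{1-s}|\xi|)^{2s}\le1+m(\xi).
\]
It follows that
\begin{align}
\omega_r(f)^2&\lesssim r^{2s}\,\EE(f)\qquad(0<r\le\ell),\label{coer1}\\
\|f\|_{H^s}^2&\lesssim\ell^{-2s(1-s)}\bigl(1+\EE(f)\bigr).\label{coer2}
\end{align}

Now insert \eqref{coer1} into \eqref{fluxeq} and integrate against
$r^{1-2s}\,dr$ over $(0,\ell)$. The resulting power of $r$ is
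$-2+s(2+\theta)+1-2s=s\theta-1$. So there is $C_1=C_1(n,s,M)\ge1$ such that
\begin{equation}\label{acl}
|\EE(u(t))-\EE(u(t_{k-1}))|
\le C_1\,\ell^{s\theta}\,\EE(u(t_{k-1}))^{1+\frac\theta2},\qquad t\in J_k.
\end{equation}
Define $\ell\in(0,1]$ by $C_1\ell^{s\theta}(E_0+1)^{1+\theta/2}=1/L$. By
\eqref{acl} and induction on $k$, we have $\EE(u(t))\le E_0+k/L\le E_0+1$ for
$t\in J_k$. Then \eqref{coer2} gives
$K\lesssim\ell^{-s(1-s)}\sim L^{(1-s)/\theta}$.
\end{proof}

\section{Global well-posedness}

We keep the notation of Section 4, and first count the intervals.

\begin{prop}\label{count}
For $\frac12\le s<1$ we have $L\lesssim1+(TK^{2/s})^{(n-2)/n}$.
\end{prop}

\begin{proof}
Since $\omega_r(u(t))\le r^sK$, the estimates \eqref{approx} and \eqref{osc}
give $\|u-A_ru\|_{L^q(J_k)}\lesssim r^sK$. Take $r=cK^{-1/s}$, with the
constant $c>0$ so small that this norm is at most $\eta/2$. Then
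$\|A_ru\|_{L^q(J_k)}\ge\eta/2$ for $k<L$. Summing over $k$ and using
H\"older's inequality, we obtain
\begin{equation}\label{holder}
(L-1)\Bigl(\frac\eta2\Bigr)^q\le\iint|A_ru|^q
\le\Bigl(\iint|A_ru|^2\Bigr)^{\frac{n-2}{n}}
\Bigl(\iint|A_ru|^4\Bigr)^{\frac2n},
\end{equation}
where the integrals are over $[0,T]\times\R^n$. The first integral on the right
is at most $TM^2$. For the second, note that $|A_ru|^2\le A_r(|u|^2)$ by the
Cauchy--Schwarz inequality, and that
$e^{-r^2|\xi|^2}\lesssim(r|\xi|)^{3-n}$ because $n\ge3$. Plancherel's theorem
and \eqref{mor} then yield
\[
\iint|A_ru|^4\le\int_0^T\|A_r(|u|^2)\|_2^2\,dt
\lesssim r^{3-n}\sup_{[0,T]}\|u(t)\|_{\dot H^{1/2}}^2\lesssim r^{2-n}.
\]
In the last step we used
$\|u\|_{\dot H^{1/2}}^2\le\|u\|_2^{2-1/s}\|u\|_{\dot H^s}^{1/s}
\lesssim K^{1/s}\sim r^{-1}$.
Thus \eqref{holder} gives $L-1\lesssim(Tr^{-2})^{(n-2)/n}$, which is the claim.
\end{proof}

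\begin{proof}[Proof of Theorem \ref{main}]
\emph{A priori bounds.} Suppose first that $u_0\in H^1$. Propositions
\ref{energy} and \ref{count} give
\[
L\lesssim1+T^{\frac{n-2}{n}}L^\kappa,\qquad
\kappa=\frac{2(n-2)(1-s)}{n\theta s}.
\]
The condition $\kappa<1$ reads $s>\frac25$ for $n=3$ and $s>\frac{n-2}{n}$ for
$n\ge4$, so it holds. As $1\le L<\infty$, we conclude that
$L^{1-\kappa}\lesssim(1+T)^{(n-2)/n}$. Using $\|u\|_{L^q([0,T])}^q\le L$ and
Proposition \ref{energy} once more, we get
\begin{equation}\label{apriori}
\|u\|_{L^q([0,T])}^q\lesssim(1+T)^{\frac{n-2}{n(1-\kappa)}},\qquad
\sup_{[0,T]}\|u(t)\|_{H^s}\lesssim(1+T)^\alpha,
\end{equation}
where $\alpha=\frac{s\kappa}{2(1-\kappa)}$.

\smallskip
\emph{Existence and uniqueness.} Now let $u_0\in H^s$ with
$\|u_0\|_{H^s}\le M$. The data $u_0^j=A_{1/j}u_0$ belong to $H^1$, have $H^s$
norm at most $M$, and converge to $u_0$ in $H^s$. Their solutions $u^j$ satisfy
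\eqref{apriori} uniformly in $j$. By Lemma \ref{stab} they form a Cauchy
sequence in $C([0,T];L^2)\cap L^q([0,T]\times\R^n)$. The limit $u$ is a
solution by \eqref{Fdiff} and \eqref{str}, and it satisfies \eqref{apriori} by
Fatou's lemma. It is unique by Lemma \ref{stab}.

\smallskip
\emph{Continuity.} Let $u_0^j\to u_0$ be any convergent sequence in $H^s$, with
solutions $u^j$ and $u$. Their $L^q([0,T])$ norms are uniformly bounded by
\eqref{apriori}. Apply Lemma \ref{stab} to the pair $u^j,u$, and also to each
of these solutions paired with its translate. For $t\in[0,T]$ this gives
\begin{align*}
\|u^j(t)-u(t)\|_2&\le C\|u_0^j-u_0\|_2,\\
\|\delta_h(u^j(t)-u(t))\|_2
&\le C\bigl(\|\delta_h(u_0^j-u_0)\|_2+\|\delta_hu_0\|_2\bigr),
\end{align*}
with $C$ independent of $j$, $h$ and $t$. By Plancherel's theorem,
$\|f\|_{\dot H^s}^2$ is a constant multiple of
$\int\|\delta_hf\|_2^2\,|h|^{-n-2s}\,dh$. For $0<\varepsilon<1$ we use the
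first bound where $|h|\ge\varepsilon$ and the second where $|h|<\varepsilon$,
and obtain
\[
\sup_{[0,T]}\|u^j(t)-u(t)\|_{H^s}^2
\le C\varepsilon^{-2s}\|u_0^j-u_0\|_{H^s}^2
+C\int_{|h|<\varepsilon}\frac{\|\delta_hu_0\|_2^2}{|h|^{n+2s}}\,dh.
\]
Letting $j\to\infty$ and then $\varepsilon\to0$ shows that $u^j(t)\to u(t)$ in
$H^s$, uniformly on $[0,T]$. Taking $u_0^j\in H^1$, we see that
$u\in C([0,T];H^s)$. Taking an arbitrary sequence, we see that the solution map
is continuous. Since $T$ was arbitrary, the theorem is proved.
\end{proof}

\end{document}
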